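\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[textheight=9in, textwidth=6.5in, letterpaper]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\cl}{{\cal L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\epsilon}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{result}{Result}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\LARGE\textsc{Relaxation and Breakdown\\[2mm] of the Kerr Fluid}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
A black hole enclosed by a nearby wall of fixed geometry is described by an incompressible fluid. We show that on a compact horizon the known fluid equations must be completed by an equation that makes the viscosity depend on time. The completed system generates a vacuum metric to all orders in the near-horizon expansion. For the Kerr wall with any $|a|<M$ we then determine the fate of every smooth flow whose horizon is initially smaller than the wall. It is decided by an explicit function of the energy and angular momentum. If this function is positive, the flow converges exponentially to a rigid rotation. If it is negative, the horizon area catches up with the wall area in finite time. In particular the Kerr flow is nonlinearly asymptotically stable, and we find the exact critical Reynolds number for its disturbances. The proof does not use algebraic speciality.
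\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

Black hole horizons behave like viscous fluids. This observation of the membrane paradigm \cite{Damour,PT} has been made precise in AdS/CFT \cite{BHMR} and in vacuum gravity, where one fixes the induced metric on a timelike wall close to the horizon and imposes either regularity \cite{BKLS} or the Petrov type {\bf I} condition \cite{LS}. We study two questions for the fluid on a rotating black hole. The first is {\it existence of the dual metric} for a given flow. The second is {\it nonlinear stability}.

For a flat wall the dual metric is known to all orders \cite{CMST}. For the Schwarzschild wall, Bredberg and Strominger \cite{BS} found a global obstruction at third order. They avoided it by fixing only the conformal metric and the mean curvature, and left the all-orders construction open. The de Sitter horizon was treated in the same way \cite{AABN}, and conformal boundary conditions are also used in recent work on stretched horizons \cite{SHL}. Fluid equations for rotating horizons, with a Coriolis force, were obtained in \cite{CWYY,FN}.

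The closest work to ours is that of Lysov \cite{Lysov}. He derived the fluid equation for the Kerr wall from the type {\bf I} condition, found the flow that represents Kerr, and argued that the kinetic energy of a linearized perturbation cannot grow. He attributed this stability to the algebraic speciality of Kerr. The viscosity is held fixed in that analysis, and no decay rate is obtained.

Our starting point is that the local constraints make the viscosity uniform in space but do not make it constant in time. Its time dependence is fixed by conservation of the Brown--York energy \cite{BY}, because a fluid in a closed box heats up as it slows down. This effect enters at leading order. Including it removes the obstruction of \cite{BS} without changing the boundary conditions, and lets us construct the metric to all orders, for a wall of any shape in any dimension.

The effect also changes the stability problem. With constant viscosity, every Navier--Stokes flow on a closed surface converges to a Killing field \cite{SW}, and the same holds on a round sphere with Coriolis force \cite{ST,SSW}. We borrow from these papers the splitting of a flow into a Killing part and a remainder. The kinetic energy, however, has to be replaced by the horizon area, in the spirit of black hole thermodynamics in a cavity \cite{York} and of the linear stability criterion of \cite{HW}. We prove that every flow with the energy and angular momentum of Kerr returns to Kerr, provided its horizon is smaller than the wall. For $a\neq0$ we also find flows that break down in finite time, and we locate the boundary between the two behaviors exactly.

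In section 2 we reduce the Einstein equations to constraints on the wall. Section 3 collects the Kerr data, and section 4 treats the non-rotating case as a toy example. In section 5 we derive the complete fluid system and its all-orders extension. Stability is the subject of section 6, and section 7 summarizes the results and their scope.

\section{The fluid/gravity correspondence}

\subsection{Hypersurface constraints}

Let $S$ be a closed connected manifold of dimension $p\geq2$. On the wall $\Sigma=\mathbb{R}\times S$ we fix the metric
\begin{equation}\label{wall}
ds^2_\Sigma=-N^2d\tau^2+\gamma_{ij}(dx^i+\beta^id\tau)(dx^j+\beta^jd\tau),\qquad N^2=\frac{h}{\e},\qquad h=\alpha^2,\quad\alpha>0 .
\end{equation}
The near-horizon limit is $\e\to0$. The data $h,\gamma,\beta$ are smooth and independent of $\tau$, and they may be power series in $\e$. The derivative $D_i$, the curvature $R^{(p)}_{ij}$, dot products and the integral $\int$ over $S$ refer to $\gamma$. We write $\sigma_{ij}(X)=\frac12(D_iX_j+D_jX_i)$.

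Let $T=N^{-1}(\p_\tau-\beta)$, and let $n$ be the unit normal to $\Sigma$ pointing away from the horizon. We decompose the extrinsic curvature $K_{ab}=\frac12\cl_ng_{ab}$ as
\begin{equation}\label{Kdec}
K_{Ti}=m_i,\qquad NK_{ij}=\Pi_{ij},\qquad -NK_{TT}=\frac{\kappa}{\e}+P,
\end{equation}
where $m,\Pi,\kappa,P$ are power series in $\e$ and $\kappa>0$ at leading order. The spatial components of the constraint $\nabla^aK_{ab}-\p_bK=0$ are
\begin{equation}\label{mom}
(\p_\tau-\cl_\beta-D\cdot\beta)\,m_j-D^i\Pi_{ij}+\alpha\,\p_j(\Pi/\alpha)+\p_j(\kappa/\e+P)=0,
\end{equation}
with $\Pi=\gamma^{ij}\Pi_{ij}$. At order $\e^{-1}$ this says that the surface gravity $\kappa$ is uniform on $S$. We therefore fix the split in (\ref{Kdec}) by $\kappa=\kappa(\tau)$ and $\int P=0$, and define
\begin{equation}\label{defs}
\eta(\tau)=\frac1{\kappa(\tau)},\qquad v_i=h\,m_i,\qquad u^i=\eta v^i-\beta^i .
\end{equation}
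The viscosity $\eta$ and the field $v$ are the variables of \cite{Lysov}. The remaining constraint is conservation of the Brown--York current of the Killing vector $\p_\tau$. It reads
\begin{equation}\label{en}
\kappa\,D\cdot u=\e\Big[\p_\tau(\Pi+m\cdot\beta)-D_i\big(\Pi^{ij}\beta_j+(m\cdot\beta-P)\beta^i\big)\Big].
\end{equation}
Equations (\ref{mom}) and (\ref{en}) are exact in $\e$.

\subsection{Radial equations}

To determine $\Pi_{ij}$ we solve the Einstein equations between the wall and the horizon. We use Gaussian null coordinates \cite{MI} with the wall at $\rho=0$:
\begin{equation}\label{bulk}
\begin{gathered}
ds^2=-Hd\tau^2+2d\tau d\rho+g_{ij}(dx^i+U^id\tau)(dx^j+U^jd\tau),\\
H=\frac{h+2\kappa\rho}{\e}+f,\qquad g_{ij}=\gamma_{ij}+\e\,\Gamma_{ij}.
\end{gathered}
\end{equation}
We call (\ref{bulk}) a {\it regular expansion} if $f,U,\Gamma$ are formal power series in $\e$ whose coefficients are smooth in $(\tau,x)$ and polynomial in $\rho$. Each order is then smooth across the future horizon, which lies at $h+2\kappa\rho=0$ to leading order.

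Introduce the null vectors $\bl=\p_\rho$ and $\bk=\p_\tau-U+\frac12H\p_\rho$, with $\bl\cdot\bk=1$. With a prime denoting $\p_\rho$, set
\begin{equation}
\psi_{ij}=\tfrac12g_{ij}',\qquad \chi_{ij}=\tfrac12\big(\p_\tau-\cl_U+\tfrac12H\p_\rho\big)g_{ij},\qquad \zeta_i=\tfrac12g_{ij}U^{j\,\prime}.
\end{equation}
In the next two displays only, indices, $D_i$ and $R^{(p)}_{ij}$ refer to $g_{ij}$. The connection is
\begin{equation}\label{conn}
\begin{gathered}
\nabla_i\bl=\psi_i{}^j\p_j+\zeta_i\bl,\qquad \nabla_i\bk=\chi_i{}^j\p_j-\zeta_i\bk,\\
\nabla_\bl\bl=0,\qquad\nabla_\bl\bk=-\zeta^j\p_j,\qquad \nabla_\bk\bl=\zeta^j\p_j-\tfrac12H'\bl ,
\end{gathered}
\end{equation}
and the Ricci components that we need are
\begin{equation}\label{ricci}
\begin{aligned}
R_{\bl i}&=\zeta_i'+\zeta_i\tr\psi+D^j\psi_{ij}-\p_i\tr\psi,\\
R_{ij}&=R^{(p)}_{ij}-2\chi_{ij}'+4\psi_{(i}{}^k\chi_{j)k}-\chi_{ij}\tr\psi-\psi_{ij}\tr\chi-2D_{(i}\zeta_{j)}-2\zeta_i\zeta_j,\\
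R_{\bl\bk}&=-\tfrac12H''-(\tr\chi)'-\psi^{ij}\chi_{ij}-D_i\zeta^i+2\zeta_i\zeta^i .
\end{aligned}
\end{equation}
For the metric (\ref{bulk}) we have $\psi=\cO(\e)$ and $\chi=\frac14(h+2\kappa\rho)\Gamma'-\sigma(U)+\cO(\e)$. Setting (\ref{ricci}) to zero gives the triangular system
\begin{equation}\label{radial}
\begin{aligned}
U''&=\cO(\e),\\
\tfrac12\big((h+2\kappa\rho)\Gamma'_{ij}\big)'&=R^{(p)}_{ij}+2\sigma_{ij}(\zeta)-2\zeta_i\zeta_j+\cO(\e),\\
\tfrac12f''&=-\tfrac14\big((h+2\kappa\rho)\tr\Gamma'\big)'+D\cdot\zeta+2\,\zeta\cdot\zeta+\cO(\e).
\end{aligned}
\end{equation}
On the wall $n=T+N\bl$. By (\ref{conn}), the metric (\ref{wall}) and the definitions of $m$ and $P$ amount to
\begin{equation}\label{bc}
U=\beta,\quad \Gamma=0,\quad f=0,\quad \zeta_i=m_i-\p_i\log\alpha,\quad \tfrac12f'=P-\beta^i\p_i\log\alpha\qquad\text{at }\rho=0 .
\end{equation}

The operator acting on $\Gamma$ in (\ref{radial}) sends $\rho^d$ to $\kappa d^2\rho^{d-1}$ plus lower powers. It is therefore a bijection from polynomials vanishing at $\rho=0$ onto all polynomials. The homogeneous solution that we discard is $\log(h+2\kappa\rho)$, which is singular on the horizon. At each order the $\cO(\e)$ terms are polynomials known from earlier orders, so we can solve in turn for $U$, $\Gamma$ and $f$. Thus arbitrary $(m,\kappa,P)$ determine a unique regular expansion obeying (\ref{bc}) and $R_{\bl i}=R_{ij}=R_{\bl\bk}=0$.

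At leading order $\zeta$ is independent of $\rho$, and $\kappa\Gamma'_{ij}=R^{(p)}_{ij}+2\sigma_{ij}(\zeta)-2\zeta_i\zeta_j$. On the wall $\Pi_{ij}=\frac12h\Gamma'_{ij}-\sigma_{ij}(\beta)$, which gives
\begin{equation}\label{stress}
\Pi_{ij}=\sigma_{ij}(u)-\eta\,v_im_j+\eta\,G_{ij}+\cO(\e),\qquad G_{ij}\equiv\tfrac12hR^{(p)}_{ij}-\alpha D_iD_j\alpha .
\end{equation}
Since $\Gamma$ is linear in $\rho$ at this order, $N^2R_{\bl i\bl j}=N^2(\psi_i{}^k\psi_{kj}-\psi_{ij}')=\cO(\e)$. So the leading type {\bf I} condition imposed in \cite{LS,Lysov} follows here from regularity.

\subsection{Remaining Einstein equations}

We treat the other components with the Bianchi identity, as in the Bondi--Sachs scheme \cite{Sachs}. The scalar curvature now vanishes, so $\nabla_\mu R^{\mu\nu}=0$, where
\begin{equation}
R^{\mu\nu}=R_{\bl\bl}\,\bk^\mu\bk^\nu+2g^{ij}R_{\bk i}\,\bl^{(\mu}(\p_j)^{\nu)}+R_{\bk\bk}\,\bl^\mu\bl^\nu .
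\end{equation}
The components $g_{\rho\mu}$ are constant. Hence for any coordinate vector $X$ the tensor $\cl_Xg$ annihilates $\bl$, and
\begin{equation}\label{bianchi}
\nabla_\mu(R^{\mu\nu}X_\nu)=\tfrac12R_{\bl\bl}\,(\cl_Xg)(\bk,\bk).
\end{equation}
For $X=\p_\rho$ this is $\bk(R_{\bl\bl})+(\tr\chi+H')R_{\bl\bl}=0$. The first nonzero coefficient of $R_{\bl\bl}$ would be a polynomial annihilated by $\frac12(h+2\kappa\rho)\p_\rho+2\kappa$. This operator multiplies the top coefficient of a polynomial of degree $d$ by $\kappa(d+2)\neq0$. So $R_{\bl\bl}=0$ to all orders.

For $X=\p_i$, equation (\ref{bianchi}) then says that $\sqrt{\det g_{jk}}\,R_{\bk i}$ is independent of $\rho$. Once $R_{\bk i}=0$, the choice $X=\p_\tau$ says the same about $\sqrt{\det g_{jk}}\,R_{\bk\bk}$. On the wall $R_{\bk i}=NR_{ni}$ and $R_{\bk\bk}=N^2R_{nT}$, which are the hypersurface constraints. We conclude that {\it the regular expansion is Ricci flat to all orders if and only if (\ref{mom}) and (\ref{en}) hold}, with $\Pi_{ij}$ expressed through $(m,\kappa,P)$ by the radial equations.

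\section{Kerr geometry}

\subsection{Induced metric}

We write the Kerr metric with $|a|<M$ as
\begin{equation}
\begin{gathered}
ds^2=-\frac{\Delta\Xi}{\cA}dt^2+\frac{\Xi}{\Delta}dr^2+\Xi\,d\theta^2+\frac{\cA}{\Xi}\sin^2\theta\,(d\phi-\omega dt)^2,\qquad
\omega=\frac{a}{r^2+a^2}\Big(1-\frac{\Delta\Xi}{\cA}\Big),\\
\Delta=r^2+a^2-2Mr,\qquad \Xi=r^2+a^2\cos^2\theta,\qquad \cA=(r^2+a^2)^2-\Delta a^2\sin^2\theta .
\end{gathered}
\end{equation}
The horizon is at $r_+=M+\sqrt{M^2-a^2}$. With $L^2=r_+^2+a^2$, its angular velocity and surface gravity are $\Omega_H=a/L^2$ and $\kappa_K=(r_+-M)/L^2$.

As in \cite{Lysov} the wall is $r=r_0$, but we keep its metric independent of time by using
\begin{equation}
\e=\frac{\Delta(r_0)}{L^2},\qquad \tau=\e t,\qquad \varphi=\phi-\frac{a\,t}{r_0^2+a^2}.
\end{equation}
The induced metric takes the form (\ref{wall}). At $\e=0$, with $\xi=\p_\varphi$,
\begin{equation}\label{kerrwall}
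h=\frac{r_+^2+a^2\cos^2\theta}{L^2},\qquad \gamma=L^2\Big(h\,d\theta^2+\frac{\sin^2\theta}{h}d\varphi^2\Big),\qquad \beta=\Omega_Hh\,\xi .
\end{equation}
Note that $D\cdot\beta=0$. For $a\neq0$ the curvature of $\gamma$ is not constant, so its only Killing vectors are the multiples of $\xi$. For $a=0$ we have $h=1$ and $\beta=0$. In both cases
\begin{equation}\label{sym}
\text{every Killing vector of $\gamma$ preserves $h$ and $\beta$.}
\end{equation}

\subsection{Extrinsic curvature}

The normal is $n=\sqrt{\Delta/\Xi}\,\p_r$. The decomposition (\ref{Kdec}) gives $\kappa\to\kappa_K$ and
\begin{equation}\label{kerrK}
m^\varphi=-\frac{\sqrt{\cA}}{2\Xi}\p_r\omega\to\frac{ar_+}{hL^4}+\kappa_K\Omega_H,\qquad
\Pi=\frac{L^2\p_r\cA}{2\cA^{3/2}}\to\frac{2r_+-\kappa_Ka^2\sin^2\theta}{L^2},
\end{equation}
with $m^\theta=0$. In the variables (\ref{defs}) the Kerr flow is a rigid rotation,
\begin{equation}\label{kerrflow}
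u_K=\frac{ar_+}{\kappa_KL^4}\,\xi .
\end{equation}

\section{Non-rotating black hole}

The case $a=0$ shows why the viscosity must vary. Here $S$ is a round two-sphere, $m=v$ and $u=\eta v$. At leading order (\ref{en}) gives $D\cdot v=0$. In terms of the time $s=\int\eta\,d\tau$, equations (\ref{mom}) and (\ref{stress}) give the Navier--Stokes equation
\begin{equation}\label{toyNS}
\p_sv_j+v^iD_iv_j=D^i\sigma_{ij}(v)-\p_j\tilde P ,
\end{equation}
where $\tilde P$ collects all gradient terms.

The left side of (\ref{en}) integrates to zero on the sphere. Therefore the quantity
\begin{equation}\label{toyQ}
Q=\int\Pi=\eta\Big(4\pi-\int v\cdot v\Big)
\end{equation}
must be conserved. By (\ref{toyNS}), $\int v\cdot v$ decreases unless $v$ is a Killing vector. With constant $\eta$ this is a contradiction, which is the obstruction found in \cite{BS}. With $\eta=\eta(\tau)$, equation (\ref{toyQ}) simply determines $\eta$.

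As an example, let $v_0$ be a divergence-free vector harmonic of degree $\ell\geq2$ with $E_0=\int v_0\cdot v_0<4\pi$. Its vorticity is proportional to its stream function, so the nonlinear term in (\ref{toyNS}) is a gradient. With $\mu_\ell=(\ell-1)(\ell+2)/2r_+^2$ we obtain the exact solution
\begin{equation}
v=e^{-\mu_\ell s}v_0,\qquad \kappa=\frac{4\pi-E_0e^{-2\mu_\ell s}}{Q},\qquad Q\tau=4\pi s-\frac{E_0}{2\mu_\ell}\big(1-e^{-2\mu_\ell s}\big).
\end{equation}
While the flow decays, the temperature $\kappa/2\pi$ rises by the factor $(1-E_0/4\pi)^{-1}$, which does not tend to one as $\e\to0$.

\section{Dual fluid for a rotating black hole}

\subsection{Near-horizon expansion}

We return to a general wall and work at leading order. Equation (\ref{en}) gives $D\cdot u=0$. To insert (\ref{stress}) into (\ref{mom}) we use two identities:
\begin{equation}
\begin{aligned}
D^iG_{ij}-\alpha\,\p_j(G^i{}_i/\alpha)&=-\p_j\big(\tfrac14hR^{(p)}+\tfrac12|D\alpha|^2\big),\\
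D^i(v_im_j)-\alpha\,\p_j(v\cdot m/\alpha)&=(D\cdot v)\,m_j+\cl_vm_j-\tfrac32\p_j(v\cdot m).
\end{aligned}
\end{equation}
The first follows from $D^iR^{(p)}_{ij}=\frac12\p_jR^{(p)}$ and $D^iD_iD_j\alpha=\p_jD^2\alpha+R^{(p)}_{ij}D^i\alpha$. The second follows from $v=\alpha^2m$. Absorbing gradients into the pressure, we find
\begin{equation}\label{NS}
(\p_\tau+\cl_u)\frac{v_j}{h}=D^i\sigma_{ij}(u)-\p_j\tilde P,\qquad u=\eta v-\beta,\qquad D\cdot u=0 .
\end{equation}
For Kerr, in coordinates that trade $\beta$ for a time dependence of $\gamma$, these are the fluid equations of \cite{Lysov}. They leave $\eta(\tau)$ undetermined.

The missing equation is the integral of (\ref{en}). Define
\begin{equation}
\la X,X'\ra=\int\frac{X\cdot X'}{h},\qquad C=\int\Big(\tfrac12hR^{(p)}+|D\alpha|^2\Big),\qquad Y=C-\|v\|^2 ,
\end{equation}
where $\|\cdot\|$ is the norm of this inner product. The trace of (\ref{stress}) gives $\int\Pi=\eta Y$, so
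\begin{equation}\label{Q}
Q=\eta\,\big(C-\|v\|^2\big)+\la v,\beta\ra=\text{const}.
\end{equation}
The Brown--York energy is $-Q/8\pi$. Equations (\ref{NS}) and (\ref{Q}) form the complete fluid system.

\subsection{Horizon area and Killing flows}

At leading order the horizon is at $\rho_H=-\eta h/2$. Its generators move with velocity $-U(\rho_H)-D\rho_H$, which equals $u$ by (\ref{bc}). Its area exceeds that of the wall by $\frac\e2\int\rho_H\tr\Gamma'=-\frac\e2\eta\int\Pi$. Thus
\begin{equation}\label{area}
\text{Area}(\text{wall})-\text{Area}(\text{horizon})=\frac\e2Z+\cO(\e^2),\qquad Z\equiv\eta^2Y .
\end{equation}
We call a state {\it admissible} if $\eta>0$ and $Y>0$, so that the horizon is smaller than the wall.

The trace of (\ref{stress}) is the leading Hamiltonian constraint, so it applies to the Kerr data (\ref{kerrK}). It gives
\begin{equation}\label{YK}
Y_K=\kappa_K\int\Pi=8\pi\kappa_K\Big(r_+-\frac{\kappa_Ka^2}{3}\Big).
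\end{equation}
Since $2\kappa_Kr_+=\sqrt{1-a^2/M^2}$ and $|a|<r_+$, the Kerr flow is admissible for all $|a|<M$.

Now contract (\ref{NS}) with $u$ and integrate. The term $u^j\cl_um_j=u^j\p_j(u\cdot m)$ and the pressure drop out, leaving
\begin{equation}\label{diss}
\la u,\p_\tau v\ra=-\cD,\qquad \cD\equiv\int\sigma_{ij}(u)\sigma^{ij}(u).
\end{equation}
So $u$ is a Killing vector in every time-independent solution, for any wall and any $p$. In \cite{Lysov} this property was derived for Kerr from the type {\bf I}$_i$ condition and conjectured for higher-dimensional type {\bf D} black holes. We see that stationarity alone implies it.

\subsection{Extension to all orders}

The change of slicing $\tau\to\tau+\e F(x)$ shifts $\beta$ by $-hDF$ at leading order. By solving $D\cdot(hDF)=D\cdot\beta$ we can arrange $D\cdot\beta=0$ at $\e=0$, and we assume this from now on. Then $D\cdot v=0$ at leading order.

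Equation (\ref{en}) is equivalent to the following pair:
\begin{itemize}
\item[(i)] equation (\ref{en}) with the spatial average of its right side subtracted;
\item[(ii)] the conservation law $\int(\Pi+m\cdot\beta)=Q$.
\end{itemize}
Both sides of (i) integrate to zero for arbitrary fields. A smooth solution of (\ref{NS}), (\ref{Q}) solves (\ref{mom}), (i) and (ii) modulo $\e$.

Suppose that these three equations hold modulo $\e^n$, and add $\e^n(\delta v,\delta\eta,\delta P)$ to the fields. At order $\e^n$, equation (i) prescribes $D\cdot\delta v$. The prescribed function has zero integral, so $\delta v=hDF+\hat v$, where $F$ is determined by an elliptic equation and $D\cdot\hat v=0$. Equation (ii) becomes
\begin{equation}
Y\delta\eta+\la\beta-2\eta v,\delta v\ra=\text{known}.
\end{equation}
If $Y\neq0$, this expresses $\delta\eta$ as a known function plus a bounded linear functional of $\hat v$.

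It remains to solve (\ref{mom}). Let $\mathbb{P}$ be the projection onto divergence-free fields that is orthogonal for $\la\cdot,\cdot\ra$. Its kernel consists of the fields $hDF$, and it is bounded on each Sobolev space $H^k$. On divergence-free fields define the Stokes operator $(\sA X)_j=-\mathbb{P}\big(hD^i\sigma_{ij}(X)\big)$. It is self-adjoint, with
\begin{equation}\label{korn}
\la X,\sA X\ra=\int\sigma_{ij}(X)\sigma^{ij}(X)=\frac12\int\big(|DX|^2-R^{(p)}_{ij}X^iX^j\big).
\end{equation}
By elliptic regularity for the Stokes system, $\|(1+\sA)^{k/2}X\|$ is equivalent to the $H^k$ norm. Multiplying (\ref{mom}) by $h$ and projecting, we get at order $\e^n$
\begin{equation}
\p_\tau\hat v+\eta(\tau)\,\sA\hat v=\mathsf{L}(\tau)\hat v+\text{known},
\end{equation}
where $\mathsf L(\tau)$ is smooth in $\tau$ and bounded from $H^{k+1}$ to $H^k$. This linear parabolic equation has a unique smooth solution for any smooth initial $\hat v$, on the whole time interval of the leading flow \cite{Henry}. The part of (\ref{mom}) removed by $\mathbb{P}$ determines $\delta P$. This completes the induction. Together with section 2 it proves the following.

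\begin{result}\label{r1}
Fix a wall (\ref{wall}) in any dimension, sliced so that $D\cdot\beta=0$ at $\e=0$. Every Ricci-flat regular expansion with this induced metric obeys (\ref{NS}) and (\ref{Q}) at leading order. Conversely, every smooth solution of (\ref{NS}), (\ref{Q}) on $0\leq\tau<\tau_+$ with $\eta>0$ and $Y\neq0$ is the leading order of a regular expansion on the same interval that has induced metric (\ref{wall}) and is Ricci flat to all orders in $\e$.
\end{result}

\section{Stability, breakdown and Reynolds number}

We now study the nonlinear system (\ref{NS}), (\ref{Q}) with admissible initial data. The only properties of the wall that we use are $D\cdot\beta=0$ and (\ref{sym}).

\subsection{Area balance}

For a Killing vector $\xi$ of $\gamma$, equations (\ref{NS}) and (\ref{sym}) give
\begin{equation}
\frac{d}{d\tau}\la v,\xi\ra=\int m\cdot[u,\xi]=-\eta\la v,\cl_\xi v\ra=0 .
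\end{equation}
This is conservation of the angular momentum $J=\la v,\xi\ra/8\pi$. We split each field into its Killing part and the orthogonal remainder:
\begin{equation}
v=v_\parallel+y,\qquad\beta=\beta_\parallel+b,\qquad u=u_\parallel+w,\qquad w=\eta y-b .
\end{equation}
The field $v_\parallel$ is constant in time, and so are
\begin{equation}\label{cq}
c=C-\|v_\parallel\|^2=Y+\|y\|^2,\qquad q=Q-\la v_\parallel,\beta\ra=\eta Y+\la y,b\ra .
\end{equation}
Admissibility implies $\|y\|^2<c$. From the conserved charges we form
\begin{equation}\label{star}
\eta_*=\frac qc,\qquad Z_*=\frac{q^2}{c}-\|b\|^2 .
\end{equation}
By (\ref{korn}), $\sA$ has discrete spectrum and its kernel is the space of Killing vectors. Let $\mu>0$ be its lowest nonzero eigenvalue. Then
\begin{equation}\label{gap}
\cD\geq\mu\|w\|^2 .
\end{equation}

With a dot denoting $d/d\tau$, equation (\ref{diss}) reads $\la\eta y-b,\dot y\ra=-\cD$, or $\la b,\dot y\ra=\cD-\frac12\eta\dot Y$. Substituting this into $\dot q=0$ gives $\dot\eta Y+\frac12\eta\dot Y=-\cD$. Hence, with $ds=\eta\,d\tau$,
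\begin{equation}\label{balance}
\frac{dZ}{ds}=-2\cD .
\end{equation}
In view of (\ref{area}) this is the Hawking--Hartle law for the growth of the horizon area \cite{HH}, which provides a check on (\ref{Q}).

Next we compare $Z$ with the kinetic energy of $w$. From (\ref{cq}),
\begin{equation}\label{deta}
c\,(\eta-\eta_*)=\eta\|y\|^2-\la y,b\ra=\la y,w\ra .
\end{equation}
Since $Z=\eta(q-\la y,b\ra)$, we also have
\begin{equation}
\|w\|^2-c\,(\eta-\eta_*)^2=-\eta^2Y+2\eta\big(q-\la y,b\ra\big)-Z_*=Z-Z_* .
\end{equation}
By (\ref{deta}) and the Cauchy--Schwarz inequality, $c(\eta-\eta_*)^2\leq\|y\|^2\|w\|^2/c$. Therefore
\begin{equation}\label{sandwich}
\frac Yc\,\|w\|^2\leq Z-Z_*\leq\|w\|^2 .
\end{equation}
Combining (\ref{gap}), (\ref{balance}) and (\ref{sandwich}) we obtain
\begin{equation}\label{decay}
0\leq Z(s)-Z_*\leq\big(Z(0)-Z_*\big)\,e^{-2\mu s}.
\end{equation}
This estimate holds in any dimension and at any amplitude, as long as the solution is smooth and admissible.

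\subsection{Continuation of solutions}

Now let $p=2$, and set $\sB(X,v)_j=\mathbb{P}\big(h\,\cl_X(v_j/h)\big)$. The fluid system is equivalent to
\begin{equation}\label{semi}
\p_sv+\sA v=-\sB(v-\kappa\beta,v)+\kappa\,\sA\beta,\qquad \kappa=\frac{C-\|v\|^2}{Q-\la v,\beta\ra}.
\end{equation}
On the open set of admissible states the right side is a smooth map from $H^2$ to $H^1$. Smooth admissible data therefore have a unique maximal smooth admissible solution, on an interval $0\leq s<s_+$ \cite{Henry}. We claim that
\begin{equation}\label{cont}
\text{if $Z\geq\delta>0$ on $[0,s_+)$, then $s_+=\infty$ and $v$ is bounded in every $H^k$.}
\end{equation}

First we bound $v$. We have $\|v\|^2<C$ and $\kappa^2=Y/Z\leq c/\delta$, while (\ref{balance}) gives $\int\cD\,ds\leq Z(0)/2$. Since $v=\kappa(u+\beta)$, the integral of $E=1+\la v,\sA v\ra$ over intervals of length at most one is uniformly bounded. In two dimensions the Ladyzhenskaya inequality gives
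\begin{equation}
\|\sB(v,v)\|\leq\text{const}\cdot\|v\|^{1/2}\|v\|_{H^1}\|v\|_{H^2}^{1/2}.
\end{equation}
Pairing (\ref{semi}) with $\sA v$ and using Young's inequality, we find $dE/ds\leq\text{const}\cdot E^2$. So $\log E$ increases by a bounded amount on any unit interval. Each unit interval also contains a point where $E$ is at most its average, so $E$ is uniformly bounded. For $k\geq1$ the map $\sB$ is bounded from $H^k\times H^k$ to $H^{k-3/2}$, and the Duhamel formula for $e^{-s\sA}$ gains any number of derivatives less than two. Iterating gives uniform bounds in all $H^k$.

Suppose now that $s_+<\infty$. Then $v$ is Lipschitz in $s$ and has a smooth limit at $s_+$. If $Y(s_+)>0$, the limit is admissible, because $Q-\la v,\beta\ra=\sqrt{ZY}$ stays positive. The solution then continues, contrary to maximality. If $Y(s_+)=0$, then $Y\leq\text{const}\cdot(s_+-s)$, $\|y\|^2\to c>0$ and $\eta^2\geq\delta/Y$. Near $s_+$ this gives
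\begin{equation}
\cD\geq\mu\|\eta y-b\|^2\geq\frac{\text{const}}{s_+-s}
\end{equation}
with a positive constant, contrary to $\int\cD\,ds<\infty$. This proves (\ref{cont}).

\subsection{Relaxation and breakdown}

Suppose first that $Z_*>0$. Then $Z\geq Z_*$ by (\ref{decay}), so (\ref{cont}) applies. Admissibility and (\ref{cq}) give $q>-\sqrt c\,\|b\|$, so $Z_*>0$ means $q>\sqrt c\,\|b\|$. From $Z=\eta^2Y\leq c\eta^2$ and $Z=\eta(q-\la y,b\ra)$ we get
\begin{equation}
\sqrt{Z_*/c}\leq\eta\leq\eta_{\max}\equiv\frac{Z(0)}{q-\sqrt c\,\|b\|}.
\end{equation}
In particular $\tau\to\infty$ as $s\to\infty$, and $Y\geq Z_*/\eta_{\max}^2$. Equations (\ref{deta}), (\ref{sandwich}) and (\ref{decay}) now give
\begin{equation}\label{rate}
c\,(\eta-\eta_*)^2\leq\|w\|^2\leq\frac{c\,\eta_{\max}^2}{Z_*}\big(Z(0)-Z_*\big)e^{-2\mu s}.
\end{equation}
It follows that $s-\eta_*\tau$ is bounded, so the decay rate in $\tau$ is $\mu\eta_*$. Interpolation with the $H^k$ bounds gives exponential convergence of all spatial derivatives. The limit $u_*=\eta_*v_\parallel-\beta_\parallel$ is a Killing vector, and by (\ref{sym}) it is a stationary solution. It is the only admissible one with these charges, since stationarity forces $w=0$ and then $\eta=\eta_*$.

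Suppose next that $Z_*\leq0$. The function $Z$ is non-increasing. If its limit were positive, (\ref{cont}) would give $s_+=\infty$ and (\ref{decay}) would give $Z\to Z_*\leq0$, a contradiction. So $Z\to0$ at the end of the maximal interval. Moreover,
\begin{equation}
\frac{d\sqrt Z}{d\tau}=-\frac{\cD}{\sqrt Y}\leq-\frac{\mu}{\sqrt c}\big(Z+|Z_*|\big),
\end{equation}
and for $Z_*<0$ integration bounds the lifetime. We have proved the following.

\begin{result}\label{r2}
Let $p=2$ and let the wall satisfy $D\cdot\beta=0$ and (\ref{sym}), as the Kerr wall does for all $|a|<M$. Take any smooth admissible initial data for (\ref{NS}), (\ref{Q}), and compute $Z_*$ from their charges by (\ref{cq}), (\ref{star}).
\begin{itemize}
\item[(a)] If $Z_*>0$, the solution is smooth and admissible for all $\tau\geq0$. It converges exponentially in every $C^k$ to the unique admissible stationary flow with the same charges, and
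\[
\|u-u_*\|+|\eta-\eta_*|\leq\mathrm{const}\cdot e^{-\mu\eta_*\tau}.
\]
\item[(b)] If $Z_*\leq0$, the area gap $Z$ decreases to zero at the end $\tau_+$ of the maximal admissible solution. If $Z_*<0$ this takes a finite time,
\[
\tau_+\leq\frac1\mu\sqrt{\frac{c}{|Z_*|}}\,\arctan\sqrt{\frac{Z(0)}{|Z_*|}} .
\]
\end{itemize}
\end{result}

The Kerr flow (\ref{kerrflow}) has $w=0$, so its charges give $Z_*=Y_K/\kappa_K^2>0$ by (\ref{sandwich}) and (\ref{YK}). Hence {\it every admissible flow with the energy and angular momentum of Kerr converges exponentially to the Kerr flow}, however large it is. The quantities in (\ref{rate}) depend continuously on the initial data. So a small perturbation that changes the charges also stays small, and converges to a nearby rigid rotation.

One may also drop (\ref{Q}) and hold $\eta$ fixed, as in \cite{Lysov}. Then (\ref{diss}) gives $\frac{d}{d\tau}\|w\|^2=-2\eta\cD$, so $\|w(\tau)\|\leq e^{-\mu\eta\tau}\|w(0)\|$ for the nonlinear equation. This bounds $\|v\|$ and $\int\cD\,ds$, and the estimates of section 6.2 give global existence for all smooth data. That model is therefore globally stable, but by Result \ref{r1} it does not in general describe a wall of fixed geometry.

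\subsection{Critical Reynolds number}

Let us stir the Kerr fluid without changing its angular momentum or its initial temperature:
\begin{equation}\label{stir}
\eta(0)=1/\kappa_K,\qquad v(0)=v_K+\delta v,\qquad D\cdot\delta v=0,\qquad \delta v_\parallel=0 .
\end{equation}
We define the Reynolds number of the disturbance as the dimensionless ratio
\begin{equation}
Re=\frac{\|u(0)-u_K\|}{\eta(0)}=\|\delta v\| .
\end{equation}
It differs from the Reynolds number in \cite{Lysov}, which measures the background flow.

The Kerr flow has $y_K=\kappa_Kb$. From (\ref{kerrwall}) and $\|b\|^2=\|\beta\|^2-\la\beta,\xi\ra^2/\|\xi\|^2$ we find
\begin{equation}\label{yK}
\|y_K\|^2=2\pi\kappa_K^2a^2\Big(I_0-\frac{I_1^2}{I_2}\Big),\qquad I_n=\int_0^\pi\frac{\sin^3\theta}{h^n}\,d\theta .
\end{equation}
For $a\neq0$ this is positive by the Cauchy--Schwarz inequality. Equation (\ref{deta}) then shows that on a rotating black hole the viscosity fluctuates already at linear order.

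For the data (\ref{stir}) we have $c=Y_K+\|y_K\|^2$, and (\ref{deta}) gives $\kappa_Kq=c-\la y_K+\delta v,\delta v\ra$. Completing the square in the condition $q>\sqrt c\,\|b\|$, we obtain two balls:
\begin{equation}\label{balls}
\text{admissible:}\quad\|\delta v+y_K\|<\sqrt c,\qquad\quad
\text{relaxing:}\quad\big\|\delta v+\tfrac12y_K\big\|<\sqrt c-\tfrac12\|y_K\| .
\end{equation}
For $a=0$ they coincide. For $a\neq0$ the second lies inside the first and touches its boundary at one point, and the admissible data outside its closure have $Z_*<0$. The point of contact lies in the direction of $y_K$, at distance $\sqrt c-\|y_K\|$ from the origin. It is the boundary point of either ball nearest to the origin, and data with $Z_*<0$ come arbitrarily close to it.

\begin{result}\label{r3}
For $0<|a|<M$, the admissible disturbances (\ref{stir}) that relax to an admissible stationary flow are exactly those in the second ball of (\ref{balls}). Let
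\[
Re_c=\sqrt{Y_K+\|y_K\|^2}-\|y_K\| ,
\]
with $Y_K$ and $\|y_K\|$ given by (\ref{YK}) and (\ref{yK}). Every disturbance with $Re<Re_c$ is admissible and relaxes. There are smooth admissible disturbances with $Re$ arbitrarily close to $Re_c$ that break down in finite time.
\end{result}

For slow rotation $Re_c\to\sqrt{4\pi}$. Near extremality both $Y_K$ and $\|y_K\|$ are of order $\kappa_KM$, so
\begin{equation}
Re_c\simeq\sqrt{4\pi}\,\Big(1-\frac{a^2}{M^2}\Big)^{1/4},\qquad |a|\to M .
\end{equation}

\section{Summary of the results}

The fluid dual to a compact horizon inside a wall of fixed geometry obeys the local equations (\ref{NS}) together with the conservation law (\ref{Q}), which determines the viscosity. Every smooth admissible solution of this system extends to a vacuum metric to all orders in the near-horizon expansion.

The Kerr flow is nonlinearly asymptotically stable for all $|a|<M$, and it attracts every admissible flow with the same charges. The proof uses only the symmetry condition (\ref{sym}) and the fact that the horizon is smaller than the wall. For general charges the sign of $Z_*$ separates relaxation from breakdown. Breakdown cannot occur for the Schwarzschild wall. It does occur for every rotating Kerr wall, and the Reynolds number needed to cause it tends to zero at extremality.

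The bulk metric is a formal series. We have not shown that it converges or that it approximates an exact solution, which is a delicate question because the Dirichlet problem of general relativity is not well posed in general \cite{AA}. Results \ref{r2} and \ref{r3} are theorems about the limiting fluid system, and they do not describe the spacetime after the area gap closes. For $p\geq3$ the estimate (\ref{decay}) and the lifetime bound hold for smooth solutions, but our proof of global regularity is specific to $p=2$.

\end{document}
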